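\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lm}{\mathcal{L}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Co}{\textsl{Co}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
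\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{stheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Reflected K3 Theories and Twined Elliptic Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duncan and Mack-Crane used the Conway moonshine module to attach weak Jacobi forms to derived autoequivalences of K3 surfaces, and conjectured that these are the twined elliptic genera of K3 sigma models. We classify the $N=(4,4)$ structures of K3 type on the Conway module. They are parametrized by oriented four-planes modulo Conway's group, and their twined elliptic genera are exactly the forms in question. So the conjecture holds for all reflected K3 theories. We deduce modularity without case analysis, compute the multiplier, and extend the construction to commuting pairs.

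We then prove that the chiral algebra of a very general reflected K3 theory is the $N=4$ algebra and nothing more. Consequently the coefficients of Mathieu moonshine are dimensions of natural subspaces of the Conway module, with no cancellation. On an explicit curve of four-planes these subspaces realize Mathieu moonshine for the group $M_{20}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We show in this paper that the weak Jacobi forms attached in \cite{DM} to autoequivalences of derived categories of K3 surfaces are elliptic genera in the literal sense. They belong to an $80$-dimensional family of $N=(4,4)$ superconformal structures on the Conway moonshine module. We classify these structures and determine the BPS states of a very general one.

\subsection{K3 Surfaces and Jacobi Forms}

Let $\Lambda$ be the Leech lattice and $\Co_0$ its automorphism group. A \emph{four-plane} is an oriented $4$-dimensional subspace $\Pi<\Lambda\otimes\RR$. We write $G_\Pi$ for its pointwise stabilizer in $\Co_0$.

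Let $X$ be a projective complex K3 surface and let $\sigma$ be a stability condition in Bridgeland's distinguished component. Huybrechts \cite{Hu}, following \cite{GHV}, showed that the group of symplectic autoequivalences fixing $\sigma$ embeds in some $G_\Pi$. For $g\in G_\Pi$, Duncan and Mack-Crane define a series $\phi_g(\tau,z)$ as a graded trace on the canonically-twisted module of the Conway moonshine module $V$. Their main result, Theorem 9.5 of \cite{DM}, is that $\phi_g$ is a weak Jacobi form of weight $0$, index $1$ and some level. The proof ends with an inspection of conjugacy classes.

\subsection{Sigma Models}

Conjecture 9.6 of \cite{DM} asserts that the $\phi_g$ are the twined elliptic genera of K3 sigma models. These models have not been constructed in general. Moreover, physical arguments \cite{CHVZ,PVZ} produce a few twining genera that are not among the $\phi_g$, so some restriction is needed.

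A natural restriction comes from the work of Taormina--Wendland \cite{TW} and Creutzig--Duncan--Riedler \cite{CDR}. They showed that certain special K3 models become isomorphic to $V$ after \emph{reflection}, which regards the right-moving fields as holomorphic. Also, Cheng--Duncan--Harrison--Kachru \cite{CDHK} pointed out that a four-plane equips the Conway module with an action of the $N=4$ algebra at central charge $6$. The existence of one such algebra is therefore not new. The relation between $V$ and K3 models away from the special points has remained unexplained; see the introduction of \cite{AGHV}.

We define a \emph{reflected K3 theory} to be a pair of commuting unitary $N=4$ subalgebras of $V$ of central charge $6$, whose Virasoro elements add up to that of $V$, and whose currents measure parity (cf.\ \S\ref{sec:refl}). Our first result describes all of them.

\begin{stheorem}[\ref{thm:torelli}]
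Every four-plane $\Pi$ determines a reflected K3 theory, with symmetry group $G_\Pi$. This gives a bijection from $\Co_0$-orbits of four-planes to isomorphism classes of reflected K3 theories.
\end{stheorem}

So their moduli space is a quotient of the compact dual of the Grassmannian that parametrizes K3 sigma models. The next result strengthens the main theorem of \cite{DM}, and proves its conjecture for reflected theories.

\begin{stheorem}[\ref{thm:genus}]
For $g\in G_\Pi$, the twined elliptic genus of the reflected K3 theory of $\Pi$ is $\phi_g$. If $g$ has order $N$ and Frame shape $\prod m^{k_m}$ then
\[
\phi_g|\gamma=e\Big(-\frac{cd}{24}\sum_m\frac{k_m}{m}\Big)\phi_{g^d}\qquad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N).
\]
The $\phi_g$ belong to an $\SL_2(\ZZ)$-covariant system of weak Jacobi forms of weight $0$ and index $1$, attached to commuting pairs in $G_\Pi$.
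\end{stheorem}

Multipliers of twining genera were studied on physical grounds in \cite{CHVZ}, and the extension to pairs is patterned on generalized Mathieu moonshine \cite{GPRV}.

\subsection{Mathieu Moonshine}

Expanding $\phi_g$ in $N=4$ characters gives a series $H_g$. For the identity this is the mock modular form
\begin{gather}\label{eqn:He}
H_e=q^{-1/8}(-2+90q+462q^2+1540q^3+\cdots)
\end{gather}
of Eguchi--Ooguri--Tachikawa \cite{EOT}. A priori its coefficients are only differences of dimensions. The negative terms count chiral fields beyond the $N=4$ algebra. It is expected that a generic K3 sigma model has no such fields (cf.\ \cite{We}), and Song \cite{So1,So2} proved the corresponding statement for the chiral de Rham complex. Our third result proves it for reflected theories.

\begin{stheorem}[\ref{thm:generic}, \ref{cor:mathieu}]
For $\Pi$ outside a countable union of proper real algebraic subsets of the Grassmannian, the chiral algebra is the $N=4$ algebra. For such $\Pi$ there are natural subspaces $K_n<V$ with
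\[
H_g=-2q^{-1/8}+\sum_{n>0}(\tr_{K_n}g)\,q^{n-1/8}\qquad(g\in G_\Pi).
\]
The same holds for all but countably many points on an explicit curve of four-planes fixed by $M_{20}=2^4{:}A_5$.
\end{stheorem}

The proof deforms a torus orbifold by a twist field, and shows that every extra chiral field is obstructed at first order. Its last step uses the invariant theory of arc spaces \cite{LS}, as in Song's work.

Our results have two limitations. They say nothing about sigma models that cannot be reflected. Also, we do not determine all the four-planes with minimal chiral algebra, and we do not construct an action of $M_{24}$ on the $K_n$.

\subsection{Organization}

We recall the $N=4$ algebra in \S\ref{sec:sca} and the Conway module in \S\ref{sec:conway}. Reflected K3 theories are classified in \S\ref{sec:refl}, and their elliptic genera are computed in \S\ref{sec:tg}. In \S\ref{sec:free} we characterize the $N=4$ algebra inside a free field algebra. We apply this to Mathieu moonshine in \S\ref{sec:mm}.

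Throughout, $e(x):=e^{2\pi\ii x}$, $q:=e(\tau)$ and $y:=e(z)$.

\section{Superconformal Algebras}\label{sec:sca}

Consider a unitary super vertex operator algebra, with vertex operators $Y(a,t)=\sum a_{(n)}t^{-n-1}$ and translation operator $\partial$. For $j$ of weight $1$ write $j(n):=j_{(n)}$, and call $j$ \emph{real} if $j(n)^*=-j(-n)$. For $s$ of weight $3/2$ write $s_r:=s_{(r+1/2)}$, and call $s$ \emph{real} if $s_r^*=s_{-r}$.

An \emph{$N=4$ subalgebra} is a vertex subalgebra generated by the following data.
\begin{enumerate}
\item A Virasoro element $\omega'$ of central charge $6$, with modes $L'(n)$.
\item A Lie algebra $\gs\simeq\gsl_2$ of $\omega'$-primary vectors of weight $1$, at level $1$, spanned by real vectors.
\item A $4$-dimensional space $\cS$ of odd $\omega'$-primary vectors of weight $3/2$, spanned by real vectors, with a non-degenerate symmetric form $(\,,)$.
\end{enumerate}
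We require that $\cS$ is a sum of two doublets for $\gs$, that $j(n)\cS=0$ for $j\in\gs$ and $n>0$, and that
\begin{gather}\label{eqn:N4}
s_{(2)}s'=4(s,s')\vac,\qquad s_{(1)}s'\in\gs,\qquad s_{(0)}s'=2(s,s')\omega'+\tfrac12\partial(s_{(1)}s')
\end{gather}
for $s,s'\in\cS$. The Jacobi identity then determines $s_{(1)}s'$, through $j(1)(s_{(1)}s')=4(j(0)s,s')\vac$. These are the relations of the small $N=4$ algebra at central charge $6$. By unitarity, the subalgebra is a copy of the simple $N=4$ vertex algebra $\cN$.

Choose a coroot $J\in\gs$ with $J(0)$ self-adjoint, and a real $s\in\cS$ with $(s,s)=1$. Write $s=G^++G^-$ with $J(0)G^\pm=\pm G^\pm$. Then $(G^+_r)^*=G^-_{-r}$, the modes of $G^+$ anticommute, and
\begin{gather}\label{eqn:N2}
\{G^+_{-1/2},G^-_{1/2}\}=L'(0)-\tfrac12J(0),\qquad \{G^+_{-3/2},G^-_{3/2}\}=L'(0)-\tfrac32J(0)+2.
\end{gather}
In particular both of these operators are non-negative.

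We use the following facts from \cite{ET}. The irreducible unitary $\cN$-modules on which $2L'(0)\equiv J(0)\bmod 2$ are $M_0=\cN$, a module $M_{1/2}$ whose lowest space is a doublet of weight $1/2$, and modules $M_n$ for integers $n>0$ whose lowest space is a singlet of weight $n$. The characters $\ch M:=\tr_M(-1)^{J(0)}y^{J(0)-1}q^{L'(0)-J(0)/2}$ satisfy
\begin{gather}\label{eqn:chars}
\ch M_0+2\ch M_{1/2}=-q^{-1/8}\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^3},\qquad \ch M_n=-q^{n-1/8}\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^3},
\end{gather}
where $\vartheta_1^2=-q^{1/4}(y-2+y^{-1})+\cdots$.

\section{The Conway Moonshine Module}\label{sec:conway}

Set $\ga_\RR:=\Lambda\otimes\RR$ and $\ga:=\Lambda\otimes\CC$. An orthonormal basis $\{e_i\}$ gives a basis $\{e_I\}$ of $\Cliff(\ga)$, and we identify the span of the $e_I$ with $|I|=k$ with $\bigwedge^k\ga$. Write $x\mapsto\bar x$ for the main anti-automorphism. The group $\Co_0$ has a unique lift $g\mapsto\hat g$ to $\Spin(\ga_\RR)$ \cite{DM0}.

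Let $V$ be the super vertex operator algebra denoted $A^{f\natural}$ in \cite{Du}, taken over $\CC$. In the notation of \cite{DM} it is $A(\ga)^0\oplus A(\ga)^0_\tw$. It is unitary of central charge $12$, and isomorphic to the lattice vertex algebra of $D_{12}^+$. We have $V_{1/2}=0$ and $V_1=\so(\ga)=\bigwedge^2\ga$ at level $1$, and $V_{3/2}$ is a half-spin module. Automorphisms of $V$ are understood to be unitary. They are all induced by $\Spin(\ga_\RR)$.

Let $\gh:=E_8\otimes\CC$, and let $V^f$ be the tensor product of the $E_8$ lattice vertex algebra with free fermions $\psi(w)$, $w\in\gh$. Write $x(w)$ for the Heisenberg fields. The \emph{standard supercurrent} of $V^f$ is $\sum x(w_i)\psi(w_i)$, summed over an orthonormal basis. It is fixed by the involution that lifts $-1$ on $E_8$ and negates the fermions.

\begin{theorem}[\cite{Du}]\label{thm:duncan}
There is a real $\xi\in V_{3/2}$ with $\xi_{(2)}\xi=8\cdot\vac$, $\xi_{(1)}\xi=0$ and $\xi_{(0)}\xi=2\omega$, whose stabilizer in $\Spin(\ga_\RR)$ is the lift of $\Co_0$. The real vectors satisfying these equations form a single $\Spin(\ga_\RR)$-orbit. The pair $(V,\xi)$ is isomorphic, compatibly with real forms, to the orbifold of $V^f$ by the above involution with its standard supercurrent.
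\end{theorem}

Define a symmetric form on $V_{3/2}$ by $s_{(2)}s'=8\langle s,s'\rangle\vac$. It satisfies $\langle xs,s'\rangle=\langle s,\bar xs'\rangle$ for even $x\in\Cliff(\ga)$. Set
\[
\varepsilon(x):=\langle x\xi,\xi\rangle,\qquad \pi_k(s,s'):=\sum_{|I|=k}\langle e_Is,s'\rangle e_I.
\]
The next lemma is the property of the Golay code on which \cite{Du} is based.

\begin{lemma}\label{lem:golay}
We have $\varepsilon(1)=1$, and $\varepsilon$ vanishes on $\bigwedge^k\ga$ for $k=2,4,6$.
\end{lemma}
\begin{proof}
Take $\{e_i\}$ to be the standard frame for $\Lambda$. For each Golay codeword $C$ one of $\pm e_C$ fixes $\xi$, so $\varepsilon(e_I)=(-1)^{|I\cap C|}\varepsilon(e_I)$. Thus $\varepsilon(e_I)=0$ unless $I$ lies in the dual code. The code is self-dual with minimum weight $8$.
\end{proof}

\begin{lemma}\label{lem:ope}
There are constants $c_2,c_4$ such that for $s,s'\in V_{3/2}$,
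\[
s_{(1)}s'=c_2\pi_2(s,s'),\qquad s_{(0)}s'=2\langle s,s'\rangle\omega+\tfrac12\partial(s_{(1)}s')+c_4\pi_4(s,s').
\]
Here $\bigwedge^4\ga$ is identified with a space of primary vectors in $V_2$.
\end{lemma}
\begin{proof}
As an $\so(\ga)$-module, $V_2$ is the sum of $\CC\omega$, $\partial V_1$, $\bigwedge^4\ga$ and the traceless symmetric square of $\ga$. The tensor square of $V_{3/2}$ contains each of the first three once, and does not contain the last. So Schur's lemma gives formulas of the stated shape. Skew-symmetry fixes the coefficient $\frac12$, and taking $s=s'=\xi$ fixes the coefficient $2$.
\end{proof}

\section{Reflected K3 Theories}\label{sec:refl}

A \emph{reflected K3 theory} is an ordered pair $(\cN^\lm,\cN^\rr)$ of commuting $N=4$ subalgebras of $V$ such that
\begin{gather}\label{eqn:refl}
\omega^\lm+\omega^\rr=\omega,\qquad (-1)^{J^\lm(0)+J^\rr(0)}\text{ is the parity involution of }V.
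\end{gather}
Superscripts indicate the algebra to which an object belongs. Two theories are \emph{isomorphic} if an automorphism of $V$ carries one pair to the other. A \emph{symmetry} is an automorphism of $V$ that fixes both subalgebras pointwise.

It is natural to work on $V$, because it is the only self-dual, rational, $C_2$-cofinite super vertex operator algebra of CFT type with central charge $12$ and no vectors of weight $1/2$ \cite{DM0}. The last condition corresponds to $h^{1,0}=0$.

Let $\Pi$ be a four-plane, and choose $\{e_i\}$ so that $e_1,\dots,e_4$ is an oriented basis of $\Pi$. Set
\[
e_\Pi:=e_1e_2e_3e_4,\qquad p^\lm:=\tfrac12(1+e_\Pi),\qquad p^\rr:=\tfrac12(1-e_\Pi).
\]
The even Clifford algebra $C$ of $\Pi\otimes\CC$ is the sum of the ideals $C^\lm=p^\lm C$ and $C^\rr=p^\rr C$. Each is a complexified quaternion algebra, on which $x\mapsto\bar x$ is conjugation. We have $C^\lm=\CC p^\lm\oplus\gs^\lm$, where $\gs^\lm$ is one of the two simple ideals of $\so(\Pi\otimes\CC)$. For $x,x'\in C^\lm$ define $(x,x')$ by $\bar x'x\in(x,x')p^\lm+\gs^\lm$. Set $\xi^\lm:=p^\lm\xi$. Make the same definitions for $\rr$.

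\begin{lemma}\label{lem:key}
Let $x,x'\in C^\lm$ and $x''\in C^\rr$. Then $\pi_k(x\xi,x''\xi)=0$ for $k=0,2,4$. Also $\pi_2(x\xi,x'\xi)\in\gs^\lm$, and $\pi_k(x\xi,x'\xi)=(x,x')\pi_k(\xi^\lm,\xi^\lm)$ for $k=0,4$.
\end{lemma}
\begin{proof}
Let $|I|\in\{0,2,4\}$, and write $e_I=e_{I'}e_{I''}$ with $I'=I\cap\{1,2,3,4\}$. Elements of $C$ commute with $e_{I''}$, so for any $a,b\in C$,
\[
\langle e_Ia\xi,b\xi\rangle=\varepsilon(\bar b\,e_{I'}a\,e_{I''}).
\]
If $1\le|I''|\le3$, the argument of $\varepsilon$ is a combination of even monomials $e_K$ with $0<|K|<8$. The value is then zero by Lemma \ref{lem:golay}. So assume $|I''|\in\{0,4\}$. Then $e_{I'}\in C$, so $\bar x''e_{I'}x=0$. This proves the first claim.

We also see that $\pi_2(x\xi,x'\xi)$ lies in $\so(\Pi\otimes\CC)$. It is orthogonal to $\gs^\rr$ because $\gs^\rr x=0$, which proves the second claim.

If $|I|\in\{0,4\}$ then $e_{I'}$ is $1$ or $e_\Pi$, so $\bar x'e_{I'}x\in(x,x')p^\lm+\gs^\lm$. The component in $\gs^\lm$ contributes monomials of degree $2$ or $6$, which $\varepsilon$ kills. What remains is $(x,x')\varepsilon(p^\lm e_{I''})$, and the last claim follows.
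\end{proof}

Let $\cN^\lm(\Pi)$ be the subalgebra of $V$ generated by $\gs^\lm$ and $C^\lm\xi$. Define $\cN^\rr(\Pi)$ likewise.

\begin{proposition}\label{prop:constr}
The pair $(\cN^\lm(\Pi),\cN^\rr(\Pi))$ is a reflected K3 theory, with $\omega^\lm=\frac12\xi^\lm_{(0)}\xi^\lm$ and $\omega^\rr=\frac12\xi^\rr_{(0)}\xi^\rr$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:ope} and \ref{lem:key}, the fields of $C^\lm\xi$ and $C^\rr\xi$ anticommute. For $j\in\so(\Pi\otimes\CC)$ and $x\in C$ we have $j(0)x\xi=(jx)\xi$. Also $j(n)x\xi=0$ for $n>0$, since $V_{1/2}=0$. It follows that the two subalgebras commute, and hence that $\omega^\lm+\omega^\rr=\frac12\xi_{(0)}\xi=\omega$.

In particular $\omega^\lm_{(n)}$ agrees with $\omega_{(n)}$ on $\cN^\lm(\Pi)$ for $n\ge0$. Since $\langle\xi^\lm,\xi^\lm\rangle=\varepsilon(p^\lm)=\frac12$, Lemma \ref{lem:ope} gives $\omega^\lm\in\frac12\omega+\bigwedge^4\ga$. So $\omega^\lm$ is a Virasoro element of central charge $6$, and the generators are primary of the right weights.

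The algebra $\gs^\lm$ is a root subalgebra, so it has level $1$. The space $C^\lm\xi\simeq C^\lm$ is a sum of two doublets, and (\ref{eqn:N4}) follows from Lemmas \ref{lem:ope} and \ref{lem:key}. Both spaces are spanned by real vectors because $\Pi$ and $\xi$ are real. The same arguments apply to $\rr$.

Finally, $(-1)^{J^\lm(0)}$ and $(-1)^{J^\rr(0)}$ are the elements $-e_\Pi$ and $e_\Pi$ of $\Spin(\ga_\RR)$. Their product is $-1$, which acts as the parity involution.
\end{proof}

\begin{theorem}\label{thm:torelli}
The map $\Pi\mapsto(\cN^\lm(\Pi),\cN^\rr(\Pi))$ induces a bijection from $\Co_0$-orbits of four-planes to isomorphism classes of reflected K3 theories. The symmetry group of the theory attached to $\Pi$ is $G_\Pi$, acting through $g\mapsto\hat g$.
\end{theorem}
\begin{proof}
Let $(\cN^\lm,\cN^\rr)$ be any reflected K3 theory. Choose real supercurrents $s^\lm,s^\rr$ of unit norm. Their sum satisfies the equations of Theorem \ref{thm:duncan}, so after applying an automorphism we may assume $s^\lm+s^\rr=\xi$.

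The subalgebra $\gs^\lm<\so(\ga)$ has Dynkin index $1$, so $\ga$ is the sum of two doublets and a trivial module. The doublets span the complexification of a real $4$-space $\Pi^\lm$, and $(-1)^{J^\lm(0)}$ acts on $\ga$ as $-1$ on $\Pi^\lm$ and as $1$ on its complement. Define $\Pi^\rr$ likewise. By (\ref{eqn:refl}) the product of these two involutions centralizes $\so(\ga)$, so it is a scalar on $\ga$. It fixes a non-zero vector, so it is the identity. Hence $\Pi^\lm=\Pi^\rr=:\Pi$.

Orient $\Pi$ so that the given $\gs^\lm$ lies in $C^\lm$. The element $(-1)^{J^\lm(0)}=-e_\Pi$ negates $s^\lm$ and fixes $s^\rr$, so $s^\lm=\xi^\lm$ and $s^\rr=\xi^\rr$. Therefore $\cN^\lm$ contains the generators of $\cN^\lm(\Pi)$, and the two coincide. The same holds for $\rr$. This proves surjectivity.

Suppose an automorphism $f$ carries the theory of $\Pi$ to that of $\Pi'$. The group $\Spin(\Pi')=SU(2)\times SU(2)$ preserves the second theory and is transitive on its pairs of real unit supercurrents. So we may assume $f\xi=\xi$. Then $f$ is induced by an element of $\Co_0$ that maps $\Pi$ to $\Pi'$, preserving orientation. The converse is clear.

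If $g\in G_\Pi$ then $\hat g$ lies in $\Spin(\Pi^\perp)$. It commutes with $C$ and fixes $\xi$, so it is a symmetry. Conversely, a symmetry fixes $\xi$, so it is induced by a pair $\pm g$ in $\Co_0$. It centralizes $\so(\Pi)$, so $g$ acts on $\Pi$ as a sign. Thus exactly one of $\pm g$ lies in $G_\Pi$.
\end{proof}

\section{Twining Genera}\label{sec:tg}

Fix a four-plane $\Pi$, and let $G^\pm$ be the components of $\xi^\rr$ as in \S\ref{sec:sca}. For $g\in G_\Pi$ the \emph{twined elliptic genus} is
\begin{gather}\label{eqn:Z}
Z_g:=\str_V\,\hat g\,y^{J^\lm(0)-1}\,q^{L^\lm(0)-J^\lm(0)/2}\,\bar q^{\,L^\rr(0)-J^\rr(0)/2},
\end{gather}
where $\bar q$ is an independent variable. This is the usual Ramond--Ramond trace, written in the Neveu--Schwarz sector by means of spectral flow.

The operator $Q:=G^+_{-1/2}$ is an odd derivation of $V$ with $Q^2=0$. It commutes with $\cN^\lm$ and $G_\Pi$. So its cohomology is a super vertex algebra with commuting actions of $\cN$ and $G_\Pi$. By (\ref{eqn:N2}) and unitarity, the cohomology is identified with
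\[
\cH=\cH^0\oplus\cH^1\oplus\cH^2,\qquad \cH^i:=\{v\in V\mid J^\rr(0)v=iv,\ L^\rr(0)v=\tfrac i2v\}.
\]
On the orthogonal complement of $\cH$ the differential is exact. Hence $Z_g$ is independent of $\bar q$, and
\begin{gather}\label{eqn:ZH}
Z_g=\sum_{i=0}^2(-1)^i\tr_{\cH^i}\hat g\,(-1)^{J^\lm(0)}y^{J^\lm(0)-1}q^{L^\lm(0)-J^\lm(0)/2}.
\end{gather}

Commuting elements of a compact simply connected group lie in a common maximal torus. So given commuting $g,h\in G_\Pi$, we may identify $V$ with the lattice vertex algebra of $D_{12}^+<\RR^{12}$ in such a way that
\[
J^\lm=b_1+b_2,\qquad J^\rr=b_1-b_2,\qquad \hat g=e(\alpha(0)),\qquad \hat h=e(\beta(0)).
\]
Here $\{b_i\}$ is the standard basis, and $\alpha,\beta$ are rational vectors orthogonal to $b_1$ and $b_2$. They are determined by $\hat g,\hat h$ modulo the coroot lattice $D_{10}$ of $\Spin(\Pi^\perp)$. Define
\begin{gather}
\Psi(\tau,u):=\frac1{\eta(\tau)^{12}}\sum_{\nu\in D_{12}^+-b_1}e(\langle\nu,b_1\rangle)\,q^{\langle\nu,\nu\rangle/2}e(\langle\nu,u\rangle),\label{eqn:Psi}\\
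\phi_{\alpha,\beta}(\tau,z):=e\big(\tfrac12\langle\alpha,\alpha\tau+\beta\rangle\big)\,\Psi(\tau,zJ^\lm+\alpha\tau+\beta).
\end{gather}

\begin{proposition}\label{prop:match}
We have $Z_h=\phi_{0,\beta}$. This is the series $\phi_h$ of \cite{DM}, provided that $\Pi$ is oriented so that the $\mathrm U(1)$ element used there lies in $\gs^\rr$.
\end{proposition}
\begin{proof}
Put $\bar q=q$ in (\ref{eqn:Z}). The exponent of $q$ becomes $L(0)-b_1(0)$. The sector of momentum $\lambda\in D_{12}^+$ has parity $e(\langle\lambda,b_1\rangle)$. Summing over $\nu=\lambda-b_1$ gives $Z_h=\phi_{0,\beta}$.

In \cite{DM}, $\phi_h$ is the trace of $\hat hy^{J(0)}q^{L(0)-1/2}$ on $A(\ga)^1$ minus its trace on $A(\ga)_\tw^0$. The momenta in these spaces are $D_{12}+b_1$ and $D_{12}^+\setminus D_{12}$, respectively. Changing the sign of the second coordinate maps their union onto $D_{12}^+-b_1$, fixes $\beta$, and sends $J^\rr$ to $J^\lm$. So that trace is $\phi_{0,\beta}$ when $J=J^\rr$.
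\end{proof}

The four-space used in \cite{DM} need not be real with respect to $\Lambda$. This is harmless, since a complex rotation of the $h$-fixed subspace of $\ga$ makes it real without changing the trace. We write $\phi_h:=Z_h$ from now on.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ set
\[
(\phi|\gamma)(\tau,z):=e\Big(\frac{-cz^2}{c\tau+d}\Big)\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).
\]

\begin{lemma}\label{lem:xfm}
The function $\phi_{\alpha,\beta}$ satisfies the elliptic transformation law of index $1$. For $\gamma\in\SL_2(\ZZ)$ and $\ell\in D_{10}$ we have
\begin{gather*}
\phi_{\alpha,\beta}|\gamma=\phi_{a\alpha+c\beta,\,b\alpha+d\beta},\\
\phi_{\alpha+\ell,\beta}=e(-\tfrac12\langle\ell,\beta\rangle)\phi_{\alpha,\beta},\qquad \phi_{\alpha,\beta+\ell}=e(\tfrac12\langle\alpha,\ell\rangle)\phi_{\alpha,\beta}.
\end{gather*}
\end{lemma}
\begin{proof}
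Shifting the summation variable shows that
\[
\Psi(\tau,u+\ell\tau+\ell')=q^{-\langle\ell,\ell\rangle/2}e(-\langle\ell,u\rangle)\Psi(\tau,u)\qquad(\ell,\ell'\in D_{12}).
\]
This gives the elliptic law and the last two identities.

The lattice $D_{12}^+$ is self-dual, and $2b_1$ is a characteristic vector. So $\langle\nu,\nu\rangle$ is odd in (\ref{eqn:Psi}), and $\Psi$ is invariant under $\tau\mapsto\tau+1$. Under $\tau\mapsto-1/\tau$, Poisson summation produces the factor $(-\ii\tau)^6$, which cancels that of $\eta^{12}$. Hence
\[
\Psi\Big(\gamma\tau,\frac u{c\tau+d}\Big)=e\Big(\frac{c\langle u,u\rangle}{2(c\tau+d)}\Big)\Psi(\tau,u)
\]
for all $\gamma$. Put $\alpha'=a\alpha+c\beta$ and $\beta'=b\alpha+d\beta$. The first identity now follows from $\alpha+c(\alpha'\tau+\beta')=(c\tau+d)\alpha'$.
\end{proof}

The growth condition at the cusps comes from the standard supersymmetric bound on energies in twisted sectors.

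\begin{lemma}\label{lem:weak}
No negative power of $q$ occurs in $\phi_{\alpha,\beta}$.
\end{lemma}
\begin{proof}
Set $\delta:=\alpha-b_1$. It suffices to show that $\langle\lambda+\delta,\lambda+\delta\rangle\ge1$ for all $\lambda\in D_{12}^+$.

Write $\xi=\sum\xi_\mu$ as a sum of weight vectors. Since $\hat g$ fixes $\xi$, the number $r_\mu:=\langle\mu,\delta\rangle$ lies in $\frac12+\ZZ$ whenever $\xi_\mu\ne0$. Li's operator \cite{Li}
\begin{gather}\label{eqn:Delta}
\Delta(\delta,t):=t^{\delta(0)}\exp\Big(-\sum_{k>0}\frac{\delta(k)}k(-t)^{-k}\Big)
\end{gather}
defines a twisted $V$-module structure $Y(\Delta(\delta,t)\,\cdot\,,t)$ on $V$. In this module $\xi$ has integral modes, and its zero mode is $G_0=\sum_\mu(\xi_\mu)_{r_\mu}$. The Ramond relation reads
\[
G_0^2=L(0)+\delta(0)+\tfrac12\langle\delta,\delta\rangle-\tfrac12.
\]
As $\xi$ is real, $(\xi_\mu)_r^*=(\xi_{-\mu})_{-r}$, so $G_0$ is self-adjoint. Applying $G_0^2\ge0$ to the lowest vector of momentum $\lambda$ gives the required inequality.
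\end{proof}

\begin{theorem}\label{thm:genus}
Let $\Pi$ be a four-plane.
\begin{enumerate}
\item For $g\in G_\Pi$, the series $\phi_g$ of \cite{DM} is the twined elliptic genus (\ref{eqn:Z}), and is the graded trace (\ref{eqn:ZH}) on the vertex algebra $\cH$.
\item For commuting $g,h\in G_\Pi$ of order dividing $N$, the function $\phi_{\alpha,\beta}$ is a weak Jacobi form of weight $0$ and index $1$ for $\Gamma(2N^2)$. The element $\gamma\in\SL_2(\ZZ)$ sends it to a form attached to $(g^ah^c,g^bh^d)$.
\item Let $g$ have order $N$ and Frame shape $\prod m^{k_m}$. Set $\rho_g:=\frac1{24}\sum k_m/m$, and let $n_g$ be the denominator of $N\rho_g$. Then
\[
\phi_g|\gamma=e(-cd\rho_g)\,\phi_{g^d}\qquad(\gamma\in\Gamma_0(N)).
\]
If $\phi_g\neq0$, its stabilizer in $\Gamma_1(N)$ is exactly $\Gamma_1(N)\cap\Gamma_0(Nn_g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Proposition \ref{prop:match}. For the second, $N\alpha$ and $N\beta$ lie in $D_{10}$, so Lemma \ref{lem:xfm} gives invariance under $\Gamma(2N^2)$ and the action of $\SL_2(\ZZ)$. Lemma \ref{lem:weak} applies to every translate, which gives the condition at every cusp.

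For the third, write $\hat g=e(\beta(0))$. If $N\mid c$ then Lemma \ref{lem:xfm} gives
\[
\phi_g|\gamma=\phi_{c\beta,d\beta}=e(-\tfrac12cd\langle\beta,\beta\rangle)\phi_{g^d}.
\]
Let $\{\beta_j\}$ denote the fractional part of the $j$-th coordinate. Since $N\beta\in D_{10}$, we have
\[
\tfrac N2\langle\beta,\beta\rangle\equiv-\tfrac N2\sum_j\{\beta_j\}(1-\{\beta_j\})\pmod1.
\]
The eigenvalues of $g$ on $\ga$ are the $e(\pm\beta_j)$, and $\sum_{k=0}^{m-1}\frac km(1-\frac km)=\frac16(m-\frac1m)$. Therefore
\[
\tfrac12\sum_j\{\beta_j\}(1-\{\beta_j\})=\tfrac1{24}\sum_mk_m\big(m-\tfrac1m\big)=1-\rho_g.
\]
So $\frac N2\langle\beta,\beta\rangle\equiv N\rho_g\bmod 1$, which proves the formula. It also shows that $n_g$ divides $N$, because $D_{10}$ is even. Thus $d$ is prime to $n_g$, and the last claim follows.
\end{proof}

The coefficients of $\phi_{g^d}$ are the Galois conjugates of those of $\phi_g$. So $\phi_g$ is invariant under some $\Gamma_0(M)$ if and only if its coefficients are rational. This fails for the eight classes whose constant $D_g$ in \cite{DM} is irrational, namely $5C$, $8H$, $10F$, $10G$, $10H$, $12L$, $12N$ and $12O$. For these, the word ``level'' in Theorem 9.5 of \cite{DM} must refer to $\Gamma_1$ rather than $\Gamma_0$.

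\section{Free Fields}\label{sec:free}

This section is independent of the Conway module. Let $W=\CC^2\otimes U$, where $\dim U=2$, with the symmetric form given by the product of two symplectic forms. Its null vectors are the decomposable tensors.

Let $\cF=R\otimes F$ be the vertex algebra of free bosons $x(w)$ and free fermions $\psi(w)$, for $w\in W$. Let $\cF^+$ be the subalgebra fixed by negating both. It contains a copy of $\cN$, generated by
\begin{itemize}
\item the Virasoro element of $\cF$,
\item the three $\SL(U)$-invariant fermion bilinears of weight $1$,
\item the supercurrents $\sum_ix(w_i)\psi(Aw_i)$, for $A\in\End(\CC^2)$.
\end{itemize}
Let $\cF_\tw=R_\tw\otimes F_\tw$ be the twisted module in which bosons have half-integral modes and fermions have integral modes. Its lowest space $\Sigma$ has weight $1/2$, and is the $4$-dimensional Clifford module for the $\psi(w)_0$.

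\begin{proposition}\label{prop:free}
Let $\varphi\in\cF_\tw$ be a non-zero vector of weight $1$. Let $\cP$ be a vertex subalgebra with $\cN\subset\cP\subset\cF^+$, such that
\begin{gather}\label{eqn:screen}
v_{(0)}\varphi\in L(-1)\cF_\tw\qquad\text{for all }v\in\cP.
\end{gather}
Then $\cP=\cN$.
\end{proposition}

We prove this by passing to symbols. Regard $R$ as the ring of polynomial functions of an arc $f(t)\in W[[t]]$, and $R_\tw$ as the ring of polynomial functions of a twisted arc $f(t)\in t^{-1/2}W[[t]]$. In both cases we do this so that the creation part of the field of $x(w)$ is multiplication by $\langle w,f(t)\rangle$.

The \emph{symbol} $\bar v$ of $v\in\cF$ is its component of highest degree in the bosons. It is an $F$-valued function of an arc. Write $a$ for the coefficient of $t^{-1/2}$ in a twisted arc. Having weight $1$, the vector $\varphi$ is a linear function $a\mapsto\varphi(a)\in\Sigma$.

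Let $\gsl(U)[t]$ act on $R\otimes F$ as follows. For $h\in\gsl(U)$ and $k\ge0$, the operator $h(k)$ acts on $F$ as the mode of the current with $[h(k),\psi(w)_r]=\psi(hw)_{k+r}$. It acts on $R$ as the derivation that sends $x(w)_{-n-1}$ to $x(hw)_{k-n-1}$ if $k\le n$, and to $0$ otherwise.

\begin{lemma}\label{lem:inv}
Under the hypotheses of Proposition \ref{prop:free}, the symbol of every $v\in\cP$ is annihilated by $\gsl(U)[t]$.
\end{lemma}
\begin{proof}
Let $v$ have degree $d$ in the bosons. Annihilation operators and normal ordering corrections lower this degree. So $Y_\tw(v,t)\varphi$ has degree at most $d+1$, and its component of degree $d+1$ takes the value $Y_\tw\big(\bar v(f(t+\cdot\,)),t\big)\varphi(a)$ at the twisted arc $f$. Here $f(t+\cdot\,)$ is the arc $s\mapsto f(t+s)$, and the vertex operator is that of $F_\tw$.

On the other hand, $L(-1)$ acts on $\cF_\tw$ as multiplication by $\frac12\langle a,a\rangle$ plus terms that preserve degree. So the top component of any element of its image is divisible by $\langle a,a\rangle$. Hence (\ref{eqn:screen}) implies
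\begin{gather}\label{eqn:res}
\Res_tY_\tw\big(\bar v(f(t+\cdot\,)),t\big)\varphi(a)=0\qquad\text{whenever }\langle a,a\rangle=0.
\end{gather}

Apply this first to the supercurrents. We find $\psi(Aa)_0\varphi(a)=0$ for all null $a$ and all $A$. For a line $\ell<U$, the subspace $W_\ell:=\CC^2\otimes\ell$ is maximal isotropic, so the vectors in $\Sigma$ killed by $\psi(W_\ell)_0$ form a line $\CC\sigma_\ell$. Thus $\varphi(a)=c_\ell(a)\sigma_\ell$ for $a\in W_\ell$, where $c_\ell$ is linear. Any two of the $W_\ell$ span $W$, so $c_\ell$ vanishes for at most one $\ell$.

Choose $h\in\gsl(U)$ with eigenvalues $\pm\frac12$, such that $c_\ell\ne0$ for both eigenlines. Let $\ell$ be the eigenline for $-\frac12$. Define $\Delta(t):=\Delta(-h,t)$ on $R\otimes F$ by the formula (\ref{eqn:Delta}). It represents the loop $s\mapsto(t+s)^{-h}$. We record its effect on each tensor factor.

On $F$, the fields $Y(\Delta(t)\,\cdot\,,t)$ define a twisted module in which the vacuum is killed by the positive fermion modes and by $\psi(W_\ell)_0$. So we may identify this module with $F_\tw$, and the vacuum with $\sigma_\ell$. Then $Y_\tw(u,t)\sigma_\ell=e^{t\partial}\Delta(t)u$ for $u\in F$.

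On $R$, take an arbitrary arc $f_0$ and set $f:=t^hf_0$. This is a twisted arc, and $a$ is the component of $f_0(0)$ in $W_\ell$, which is null. We have $p(f(t+\cdot\,))=(e^{t\partial}\Delta(t)p)(f_0)$ for $p\in R$, as one checks on generators.

Substituting these into (\ref{eqn:res}) and cancelling the non-zero linear factor $c_\ell(a)$, we obtain
\begin{gather}\label{eqn:resP}
\Res_tP_v(t)=0,\qquad P_v(t):=e^{t\partial}\Delta(t)\bar v.
\end{gather}
Only integral powers of $t$ occur here, since $v\in\cF^+$.

We claim that $P_v$ has no pole. Let $\kappa\in R$ be the function $\frac12\langle f_0(0),f_0(0)\rangle$, and set $\kappa(t):=e^{t\partial}\kappa$. The vector $L(-2)^jv$ lies in $\cP$ and has symbol $\kappa^j\bar v$, and every $h(k)$ kills $\kappa$. So (\ref{eqn:resP}) gives $\Res_t\kappa(t)^jP_v(t)=0$ for all $j\geq0$. Taking $R$-linear combinations, we get
\[
\Res_t(\kappa(t)-\kappa)^jP_v(t)=0\qquad(j\ge0).
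\]
If $P_v$ had a pole of order $j+1$, this would say that $(\partial\kappa)^j$ kills its leading coefficient. That is impossible, as $R\otimes F$ is free over $R$. The claim follows, and so $\Delta(t)\bar v$ has no pole either.

Decompose $\bar v=\sum\bar v_m$ into eigenvectors for $h(0)$. The operator $\Delta(t)$ preserves the eigenspaces, and $\Delta(t)\bar v_m=t^{-m}(\bar v_m+O(t^{-1}))$. So $\bar v_m=0$ for $m>0$. Replacing $h$ by $-h$ gives the same for $m<0$. Now $\Delta(t)\bar v$ is a polynomial in $t^{-1}$ with no pole, so it equals $\bar v$. Taking the logarithm in (\ref{eqn:Delta}) gives $h(k)\bar v=0$ for all $k$. The admissible $h$ span $\gsl(U)$, so the proof is complete.
\end{proof}

We need the first fundamental theorem for arc spaces, in the case of $\mathrm{Sp}_2=\SL_2$.

\begin{theorem}[\cite{LS}]\label{thm:fft}
The ring of $\gsl(U)[t]$-invariant polynomial functions of arcs $u_1,\dots,u_m\in U[[t]]$ is generated by the coefficients of the series $\det(u_i(t),u_j(t))$.
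\end{theorem}

The statement remains true when some of the arcs are odd. Indeed, by polarization, every homogeneous invariant of even and odd arcs is obtained by substitution from a multilinear invariant of even arcs.

\begin{proof}[Proof of Proposition \ref{prop:free}]
Regard $\cF$ as the free supercommutative algebra on the creation operators. Order the bidegrees (bosonic degree, fermionic degree) lexicographically. Let $v\in\cP$ be non-zero and of fixed weight, and let $v^\circ$ be its component of highest bidegree.

On $F$, each $h(k)$ with $k\geq 0$ is a derivation plus a term that lowers degree. So Lemma \ref{lem:inv} shows that $v^\circ$ is an $\gsl(U)[t]$-invariant function of two even and two odd arcs in $U$. By Theorem \ref{thm:fft} it is a polynomial in the derivatives of eight quadratic invariants: one of bidegree $(2,0)$, four of bidegree $(1,1)$, and three of bidegree $(0,2)$. These are the highest components of the eight generators of $\cN$.

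Replace each monomial by the corresponding normally ordered product. This gives an element of $\cN$ that agrees with $v$ up to terms of lower bidegree. Only finitely many bidegrees occur in each weight, so $v\in\cN$ by induction.
\end{proof}

\section{Mathieu Moonshine}\label{sec:mm}

We return to the theory attached to a four-plane $\Pi$. Its \emph{chiral algebra} is
\[
\cH^0=\ker L^\rr(0)=\ker L^\rr(-1),
\]
where the equalities follow from unitarity. It contains $\cN^\lm$. Call $\Pi$ \emph{minimal} if $\cH^0=\cN^\lm$. For $g\in G_\Pi$ set $\chi_g:=\tr_\ga g$, and define $H_g(\tau)$ by
\[
\phi_g=-\chi_g\ch M_{1/2}+H_g\frac{\vartheta_1^2}{\eta^3}.
\]
For the identity this is (\ref{eqn:He}).

\begin{proposition}\label{prop:decomp}
There are finite-dimensional $G_\Pi$-modules $B_n$ and $K_n$ such that
\[
\cH^0\simeq\cH^2\simeq M_0\oplus\bigoplus_{n>0}B_n\otimes M_n,\qquad \cH^1\simeq(\Pi^\perp\otimes M_{1/2})\oplus\bigoplus_{n>0}K_n\otimes M_n.
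\]
Consequently $H_g=-2q^{-1/8}+\sum_{n>0}(\tr_{K_n}g-2\tr_{B_n}g)q^{n-1/8}$.
\end{proposition}
\begin{proof}
Let $J^\pm$ be root vectors in $\gs^\rr$. The operators $J^+(-1)$, $J^-(1)$ and $J^\rr(0)-1$ span a copy of $\gsl_2$ that acts on $\cH$ with weights $-1,0,1$. Hence $\cH^0\simeq\cH^2$.

Each $\cH^i$ is a unitary $\cN^\lm$-module, and $2L^\lm(0)\equiv J^\lm(0)\bmod 2$ on it by (\ref{eqn:refl}). So it is a sum of the modules listed in \S\ref{sec:sca}. Since $V_{1/2}=0$, there is no $M_{1/2}$ in $\cH^0$ and no $M_0$ in $\cH^1$.

The vectors in $V_1$ with $J^\lm(0)=J^\rr(0)=1$ form a copy of $\Pi^\perp\otimes\CC$. By (\ref{eqn:N2}) they have $L^\lm(0)=L^\rr(0)=\frac12$. So they give the multiplicity space of $M_{1/2}$ in $\cH^1$. The last formula follows from (\ref{eqn:ZH}) and (\ref{eqn:chars}).
\end{proof}

Concretely, $K_n$ is the space of $\cN^\lm$-primary singlets in $\cH^1\cap V_{n+1/2}$.

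We now vary $\Pi$. Take a real vector $X\in\Pi\otimes\Pi^\perp<V_1$, and set $\Pi_\theta:=e^{\theta X}\Pi$. The automorphism $e^{-\theta X}$ carries the theory of $\Pi_\theta$ to the one built from the fixed plane $\Pi$ and the moving supercurrent $\xi_\theta:=e^{-\theta X}\xi$. Let $\omega^\rr_\theta$ be the right Virasoro element of the latter. Its derivative is the marginal field familiar from physics.

\begin{lemma}\label{lem:marginal}
The derivative of $\omega^\rr_\theta$ at $\theta=0$ is $\Phi_X:=\xi^\rr_{-1/2}\xi^\lm_{-1/2}X$. It has $L^\lm(0)=L^\rr(0)=1$, and is non-zero if $X\ne0$.
\end{lemma}
\begin{proof}
In the Clifford algebra $X$ anticommutes with $e_\Pi$. So the derivative of $p^\rr\xi_\theta$ is
\[
s:=-X(0)\xi^\lm=\xi^\lm_{-1/2}X,
\]
using skew-symmetry and $V_{1/2}=0$. The positive modes of $\xi^\rr$ kill $X$, and hence also $s$. By skew-symmetry again, the derivative of $\omega_\theta^\rr$ is $\frac12(\xi^\rr_{(0)}s+s_{(0)}\xi^\rr)=\xi^\rr_{-1/2}s$.

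The proof of Proposition \ref{prop:decomp} shows that $X$ has $L^\lm(0)=L^\rr(0)=\frac12$. This gives the weights of $\Phi_X$, and also the identity $\xi^\lm_{1/2}\xi^\rr_{1/2}\Phi_X=X$.
\end{proof}

Set $D_\theta:=(\omega^\rr_\theta)_{(0)}$, so that $\ker D_\theta$ is isomorphic to the chiral algebra of $\Pi_\theta$. Define
\[
\cP:=\{v\in\ker D_0\mid(\Phi_X)_{(0)}v\in D_0V\}.
\]
This is the reduction modulo $\theta$ of the kernel of the derivation $D_\theta$ on $V[\theta]/(\theta^2)$. So it is a vertex subalgebra. It contains $\cN^\lm$, whose generators vary smoothly with $\theta$.

For small $\theta\ne0$, the rank of $D_\theta$ on $V_n$ is at least the rank of $D_0$ plus the rank of the map $\ker D_0\to\operatorname{coker}D_0$ induced by $(\Phi_X)_{(0)}$. That is,
\begin{gather}\label{eqn:bound}
\dim(V_n\cap\ker D_\theta)\le\dim(V_n\cap\cP).
\end{gather}
The matrix entries of $D_\theta$ are analytic in $\theta$, so for each $n$ this holds outside a discrete set.

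We next choose a base point. The involutions in $\Co_0$ with an $8$-dimensional fixed space form one conjugacy class. Let $\iota$ be one of them, and let $E<\ga_\RR$ be its fixed space.

\begin{lemma}\label{lem:orb}
The isomorphism of Theorem \ref{thm:duncan} may be chosen so that $\iota$ acts as $1$ on the untwisted sector and as $-1$ on the twisted sector. Then the fermion bilinears $\so(\gh)$ coincide with $\so(E\otimes\CC)$, and $\gh$ is a half-spin module for the latter.
\end{lemma}
\begin{proof}
The sign change on the twisted sector fixes $\xi$, so it is an involution in $\Co_1$. Its fixed subalgebra in $V_1$ has dimension $28+120=148$. The three classes of involutions in $\Co_1$ have fixed subalgebras in $\so(\ga)$ of dimensions $148$, $144$ and $132$, and the first is the class of $\iota$. This proves the first claim.

The fixed subalgebra is the complexification of $\so(E)\oplus\so(E^\perp)$, and $\so(\gh)$ is an ideal of dimension $28$ in it. The twisted part of $V_1$ is the complexification of $E\otimes E^\perp$. It consists of twisted ground states, on which $\so(\gh)$ acts through spin modules. So $\gh$ and $E\otimes\CC$ are inequivalent irreducible modules of dimension $8$, and the last claim follows.
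\end{proof}

\begin{theorem}\label{thm:generic}
Let $\Pi<E$ be a four-plane. Let $u\in\Pi$ and $w\in\Pi^\perp$ be unit vectors, with $w$ in neither $E$ nor $E^\perp$. Let $\Pi_\theta$ be obtained from $\Pi$ by rotating $u$ to $u\cos\theta+w\sin\theta$. Then $\Pi_\theta$ is minimal for all but countably many $\theta$.

The four-planes that are not minimal form a countable union of proper real algebraic subsets of the Grassmannian.
\end{theorem}
\begin{proof}
Let $X$ be the generator of the rotation, a multiple of $u\wedge w$. By (\ref{eqn:bound}), the first claim will follow if we show that $\cP=\cN^\lm$.

Use the orbifold description of Lemma \ref{lem:orb}. The eigenspaces of $e_\Pi$ give a real orthogonal splitting $\gh=W\oplus W'$. Here $\gs^\lm$ acts on $W=\CC^2\otimes U$ through the first factor, and acts trivially on $W'$. Thus $\xi^\lm$ and $\xi^\rr$ are the standard supercurrents of $W$ and $W'$, and $\cN^\lm$ is the subalgebra $\cN\subset\cF^+$ of \S\ref{sec:free}.

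On the twisted sector $L^\rr(0)\ge\frac12$. So $\ker D_0$ consists of the untwisted states with momenta in $W$ and no oscillators from $W'$.

Write $X=X'+X''$ according to the components of $w$ in $E$ and $E^\perp$. Both terms are non-zero, and $\iota$ fixes $X'$ and negates $X''$. The involution $\iota$ commutes with $D_0$ and fixes its kernel pointwise. So for $v\in\cP$, the vectors $(\Phi_{X'})_{(0)}v$ and $(\Phi_{X''})_{(0)}v$ each lie in $D_0V$. We use these two conditions in turn.

The element $X'$ acts on the half-spin module $\gh$ as a Clifford product of two orthogonal non-zero real vectors, exactly one of which lies in $\Pi$. So it is invertible and exchanges $W$ and $W'$. In orthonormal bases $\{w_i\}$ and $\{w_j'\}$ we therefore have
\[
X'=\sum m_{ij}\psi(w_i)\psi(w'_j),\qquad \Phi_{X'}=\sum m_{ij}x(w_i)x(w_j'),
\]
with $(m_{ij})$ invertible. For $v\in\cP$, the component of $(\Phi_{X'})_{(0)}v$ with $L^\rr(0)=1$ is $\sum m_{ij}x(w_j')_{-1}x(w_i)_0v$. The image of $D_0$ has no such component, because $D_0$ raises $L^\rr(0)$ by $1$ and kills its kernel. Hence $x(w_i)_0v=0$ for all $i$. So $v$ has zero momentum, and $\cP\subset\cF^+$.

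The vector $\Phi_{X''}$ lies in the twisted sector. This is a subspace of $\cF_\tw\otimes\cF'_\tw\otimes T$, where $\cF'_\tw$ is built from $W'$ and $T$ is finite-dimensional. The algebra $\cF^+$ acts on the first factor. For $v\in\cP$, skew-symmetry gives
\begin{gather}\label{eqn:skew}
v_{(0)}\Phi_{X''}\in L^\lm(-1)V+L^\rr(-1)V.
\end{gather}
By Lemma \ref{lem:marginal} there is a linear functional $\zeta$ on $\cF'_\tw\otimes T$, supported in weight $1$, such that $\varphi:=(1\otimes\zeta)\Phi_{X''}$ is a non-zero vector of weight $1$ in $\cF_\tw$. Since $\cF'_\tw$ has no vectors of weight $0$, the functional $\zeta$ kills the image of $L^\rr(-1)$. Project (\ref{eqn:skew}) to the twisted sector and apply $1\otimes\zeta$. The result is (\ref{eqn:screen}). Proposition \ref{prop:free} now gives $\cP=\cN^\lm$, which proves the first claim.

For the second, $\omega^\rr$ is a polynomial in the Pl\"ucker vector $e_\Pi$. So for each $n$ the condition $\dim(V_n\cap\ker L^\rr(-1))>\dim\cN_n$ defines a real algebraic subset of the Grassmannian. By the first claim it is a proper subset.
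\end{proof}

For an explicit case, let $\{e_i\}$ be the standard frame for $\Lambda$, so that $M_{24}<\Co_0$ permutes the $e_i$. Define
\begin{gather}\label{eqn:curve}
\Pi_\theta:=\operatorname{Span}\Big\{e_1\cos\theta+\frac{\sin\theta}{\sqrt{20}}\sum_{i>4}e_i,\ e_2,\ e_3,\ e_4\Big\}.
\end{gather}
Each $\Pi_\theta$ is fixed pointwise by the stabilizer $M_{20}<M_{24}$ of the points $1,2,3,4$.

\begin{corollary}\label{cor:mathieu}
If $\Pi$ is minimal then $H_g=-2q^{-1/8}+\sum_{n>0}(\tr_{K_n}g)q^{n-1/8}$ for all $g\in G_\Pi$. In particular the $K_n$ have dimensions $90,462,1540,\dots$

The four-plane (\ref{eqn:curve}) is minimal for all but countably many $\theta$. For such $\theta$, the $M_{20}$-modules $K_n$ have the characters prescribed by Mathieu moonshine.
\end{corollary}
\begin{proof}
Minimality means that all the $B_n$ vanish, so the first part follows from Proposition \ref{prop:decomp}.

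For the second, choose an octad containing $\{1,2,3,4\}$, and let $\iota$ be the sign change on its complement. Then Theorem \ref{thm:generic} applies to (\ref{eqn:curve}). The elements of $M_{20}$ have Frame shapes $1^{24}$, $1^82^8$, $1^63^6$, $1^42^24^4$ and $1^45^4$. For each of these, $\phi_g$ is the corresponding form of Mathieu moonshine, by the table of coincidences in \cite{DM}.
\end{proof}

Song \cite{So2} showed that the cohomology of the chiral de Rham complex of a K3 surface has a filtration whose associated graded module decomposes as in Proposition \ref{prop:decomp}, with $B_n=0$. He also showed that finite symplectic automorphisms act on the multiplicity spaces with the characters of Mathieu moonshine. So for minimal $\Pi$, the module $\cH$ is isomorphic to Song's, degree by degree, as an $\cN$-module. The group $M_{20}$ acts symplectically on a K3 surface \cite{Mu}, and on the curve (\ref{eqn:curve}) the isomorphism may be chosen $M_{20}$-equivariant. We do not know whether every finite symplectic group of a K3 surface fixes a minimal four-plane.

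\begin{thebibliography}{99}

\bibitem{AGHV} R. Angius, S. Giaccari, S. M. Harrison and R. Volpato, \emph{Non-invertible defects from the Conway SCFT to K3 sigma models I: general results}, arXiv:2504.18619.

\bibitem{CDHK} M. C. N. Cheng, J. F. R. Duncan, S. M. Harrison and S. Kachru, \emph{Equivariant K3 invariants}, arXiv:1508.02047.

\bibitem{CHVZ} M. C. N. Cheng, S. M. Harrison, R. Volpato and M. Zimet, \emph{K3 string theory, lattices and moonshine}, arXiv:1612.04404.

\bibitem{CDR} T. Creutzig, J. F. R. Duncan and W. Riedler, \emph{Self-dual vertex operator superalgebras and superconformal field theory}, arXiv:1704.03678.

\bibitem{Du} J. F. Duncan, \emph{Super-moonshine for Conway's largest sporadic group}, Duke Math. J. 139 (2007), 255--315.

\bibitem{DM0} J. F. R. Duncan and S. Mack-Crane, \emph{The moonshine module for Conway's group}, Forum Math. Sigma 3 (2015), e10.

\bibitem{DM} J. F. R. Duncan and S. Mack-Crane, \emph{Derived equivalences of K3 surfaces and twined elliptic genera}, arXiv:1506.06198.

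\bibitem{EOT} T. Eguchi, H. Ooguri and Y. Tachikawa, \emph{Notes on the K3 surface and the Mathieu group $M_{24}$}, Exp. Math. 20 (2011), 91--96.

\bibitem{ET} T. Eguchi and A. Taormina, \emph{Unitary representations of the $N=4$ superconformal algebra}, Phys. Lett. B 196 (1987), 75--81; \emph{Character formulas for the $N=4$ superconformal algebra}, Phys. Lett. B 200 (1988), 315--322.

\bibitem{GHV} M. R. Gaberdiel, S. Hohenegger and R. Volpato, \emph{Symmetries of K3 sigma models}, arXiv:1106.4315.

\bibitem{GPRV} M. R. Gaberdiel, D. Persson, H. Ronellenfitsch and R. Volpato, \emph{Generalised Mathieu moonshine}, arXiv:1211.7074.

\bibitem{Hu} D. Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, arXiv:1309.6528.

\bibitem{Li} H. Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. 193 (1996), 203--236.

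\bibitem{LS} A. R. Linshaw and B. Song, \emph{Standard monomials and invariant theory of arc spaces II: symplectic group}, arXiv:2108.08989.

\bibitem{Mu} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988), 183--221.

\bibitem{PVZ} N. M. Paquette, R. Volpato and M. Zimet, \emph{No more walls! A tale of modularity, symmetry, and wall crossing for 1/4 BPS dyons}, arXiv:1702.05095.

\bibitem{So1} B. Song, \emph{The global sections of the chiral de Rham complex on a Kummer surface}, Int. Math. Res. Not. (2016).

\bibitem{So2} B. Song, \emph{Chiral Hodge cohomology and Mathieu moonshine}, arXiv:1705.04060.

\bibitem{TW} A. Taormina and K. Wendland, \emph{The Conway moonshine module is a reflected K3 theory}, arXiv:1704.03813.

\bibitem{We} K. Wendland, \emph{Hodge-elliptic genera and how they govern K3 theories}, Comm. Math. Phys. 368 (2019), 187--221.

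\end{thebibliography}

\end{document}
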